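\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Persistence of AR(1)-sequences via ladder epochs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_0$ be the first time at which an autoregressive sequence
$X_n=aX_{n-1}+\xi_n$, $0<a<1$, enters $(-\infty,0]$. Hinrichs, Kolb and
Wachtel have shown that $\PP_x(T_0=n)$ equals $V(x)e^{-\lambda_a(n+1)}$ up to
an exponentially smaller error, where $V$ is positive and
$e^{\lambda_a}$-harmonic. We give a short proof of this theorem, under weaker
assumptions and without spectral theory. It consists of a scalar renewal
equation, one estimate for a first ladder epoch, and the residue theorem. A
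separate argument for that estimate shows that the innovations need not have
a density.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and setting}

Fix $a\in(0,1)$ and a sequence $\xi_1,\xi_2,\ldots$ of i.i.d.\ real random
variables, called innovations. We consider the Markov chain
$$
X_n=aX_{n-1}+\xi_n,\quad n\ge1,
$$
with law $\PP_x$ when $X_0=x$, and the stopping time
$$
T_0:=\min\{k\ge1:\ X_k\le0\}.
$$
The chain killed at $T_0$ has the transition operator
$$
P_+h(x):=\EE\bigl[h(ax+\xi_1);\,ax+\xi_1>0\bigr],\quad x\ge0,
$$
so that the persistence probabilities are
$$
p_n(x):=\PP_x(T_0>n)=P_+^n\mathbf 1(x).
$$

Logarithmic asymptotics for $p_n(x)$ are known in considerable generality, see
\cite{AMZ} and \cite[Theorem 1]{HKW}. The exact asymptotics are the main
result of Hinrichs, Kolb and Wachtel \cite[Theorem 10]{HKW}. They prove that
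the decay is purely exponential, with an exponentially smaller remainder, if
\begin{equation}\label{hkw}
\begin{gathered}
\xi_1\text{ has a density which is positive a.e.\ on }\mathbb R,\\
\EE(\xi_1^+)^t<\infty\text{ for all }t>0,\qquad
\EE(\xi_1^-)^\delta<\infty\text{ for some }\delta>0.
\end{gathered}
\end{equation}
Their proof derives an operator-valued renewal equation and analyses it with
the analytic Fredholm alternative and the Krein--Rutman theorem. Results of
this kind can also be reached through quasicompactness of $P_+$ on a weighted
space and a theorem of Perron--Frobenius type, see \cite[Section 4]{HKW} and
the criteria in \cite{V}. A third route is the general theory of
quasistationarity of Champagnat and Villemonais \cite{CV}. Each of these routes
rests on a substantial theorem about positive operators or killed chains. The
aim of this note is to give a proof which needs no such theorem.

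Our starting point is that $(p_n(0))_{n\ge0}$ is an ordinary renewal sequence.
This fact is not new. For atomless innovations it is Theorem A of Donnart and
Simon \cite{DS}, which extends a factorisation found by Alsmeyer, Bostan,
Raschel and Simon \cite{ABRS} in the symmetric case. It is the autoregressive
form of the duality lemma for random walks \cite[Vol.~II, Section XII.2]{F}.
The paper \cite{DS} is the closest to ours. It is devoted to non-asymptotic
properties and quotes \cite{HKW} for the exact asymptotics. Its authors note
that the decay rate is given by a root of a scalar equation if the dominant
singularity of the generating function is not essential, and they state as a
belief that this is so.

What we add is, above all, Lemma~\ref{lem:gap}: the inter-renewal
probabilities are exponentially smaller than the renewal sequence itself. The
reason is simple. The number $p_n(0)$ is the probability that the sums
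$S_k=\xi_1+a\xi_2+\ldots+a^{k-1}\xi_k$ reach a new maximum at time $n$. If this
is the \emph{first} new maximum then, in addition, $S_n$ falls into the
exponentially short interval $(0,a^{n-1}\xi_n]$. We also extend the renewal
equation to all starting points, in a form which makes the harmonicity of the
limit immediate. The remaining step is the classical analysis of a renewal
sequence through the dominant pole of its generating function, compare
\cite[Vol.~I, Chapters XI and XIII]{F}.

The note is organised as follows. Section~\ref{s:density} contains the theorem
and its complete proof. Section~\ref{s:general}, which is not needed for that
proof, removes the assumption of a density. In Section~\ref{s:dis} we compare
the method with the operator approach.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Innovations with a density: approach via ladder epochs}
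\label{s:density}

We shall work under the following two conditions:
\begin{gather}
\PP(\xi_1<0)>0\quad\text{and}\quad\PP(\xi_1>y)>0\ \text{ for all }y\ge0,
\label{A1}\\
\EE(\xi_1^+)^t<\infty\quad\text{for some }t>0\text{ with }a^t<\PP(\xi_1>0).
\label{A2}
\end{gather}

\begin{theorem}\label{thm:main}
Assume that $\xi_1$ has a density $\varphi$ and that \eqref{A1} and \eqref{A2}
hold. Then there exist $\lambda_a,\gamma\in(0,\infty)$ and a function
$V:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{main.1}
\PP_x(T_0=n)=V(x)e^{-\lambda_a(n+1)}+O\bigl(e^{-(\lambda_a+\gamma)n}\bigr),
\end{equation}
uniformly for $x$ in bounded subsets of $[0,\infty)$. Moreover,
\begin{equation}\label{main.2}
V(x)=e^{\lambda_a}P_+V(x)=e^{\lambda_a}\EE_x[V(X_1);T_0>1],\quad x\ge0.
\end{equation}
\end{theorem}

Summation of \eqref{main.1} gives
$\lambda_a=-\lim_{n\to\infty}n^{-1}\log\PP_x(T_0>n)$, so $\lambda_a$ is the
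exponent defined in \cite{HKW}. Since \eqref{hkw} implies \eqref{A1} and
\eqref{A2}, Theorem~\ref{thm:main} contains \cite[Theorem 10]{HKW}.

\subsection{A renewal equation}
Set $S_0:=0$ and define
$$
S_n:=\sum_{k=1}^na^{k-1}\xi_k,\qquad
\tau:=\inf\{n\ge1:\ S_n>0\},\qquad f_n:=\PP(\tau=n).
$$
Thus $\tau\le\infty$ is the first ascending ladder epoch of $(S_n)$. For
$x\ge0$ put
$$
g_0(x):=1,\qquad g_n(x):=\PP(\tau>n,\ S_n+a^nx>0),\quad n\ge1.
$$
Each $g_n$ is nondecreasing, and $g_n(0)=0$ for $n\ge1$.

\begin{lemma}\label{lem:renewal}
For all $n\ge0$ and $x\ge0$,
\begin{gather}
P_+g_n(x)=g_{n+1}(x)+f_{n+1},\label{step}\\
p_n(x)=g_n(x)+\sum_{k=1}^nf_k\,p_{n-k}(x).\label{renewal}
\end{gather}
\end{lemma}

\begin{proof}
Since $S_n\le0$ on $\{\tau>n\}$, the probability $\PP(\tau>n,\,S_n+a^ny>0)$
vanishes for $y\le0$. For $y>0$ it equals $g_n(y)$. Substituting the
independent variable $y=ax+\xi_{n+1}$, we get
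$$
P_+g_n(x)=\PP(\tau>n,\ S_{n+1}+a^{n+1}x>0).
$$
The event $\{\tau>n+1\}$ contributes $g_{n+1}(x)$. The event $\{\tau=n+1\}$
contributes $f_{n+1}$, because $S_{n+1}>0$ there. This proves \eqref{step}.
Equation \eqref{renewal} is trivial for $n=0$, and we pass from $n$ to $n+1$
by applying $P_+$ to both sides and using \eqref{step}.
\end{proof}

Taking $x=0$ in \eqref{step} and using the monotonicity of $g_n$, we obtain
\begin{equation}\label{g.bound}
f_{n+1}=\EE[g_n(\xi_1);\,\xi_1>0]\ge g_n(x)\,\PP(\xi_1>x),\quad x\ge0.
\end{equation}

Write $u_n:=p_n(0)$. If the chain starts at $0$ and is driven by the
innovations in the reversed order $\xi_n,\ldots,\xi_1$, then its position at
time $n-j$ is $a^{-j}(S_n-S_j)$. Hence
\begin{equation}\label{dual}
u_n=\PP(S_n>S_j\text{ for all }0\le j<n).
\end{equation}

We shall use the generating functions
$$
U(z):=\sum_{n\ge0}u_nz^n,\qquad F(z):=\sum_{n\ge1}f_nz^n,\qquad
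G_x(z):=\sum_{n\ge0}g_n(x)z^n.
$$
Let $R$ be the radius of convergence of $U$. From $\PP(\xi_1>0)^n\le u_n\le1$
and \eqref{A2} we have $1\le R<a^{-t}$. We may therefore fix a number
$$
b\in(1,1/a)\quad\text{with}\quad b^t>R.
$$
By the Markov inequality,
\begin{equation}\label{markov}
\PP(\xi_n>b^n)\le \EE(\xi_1^+)^t\;b^{-tn}.
\end{equation}

\subsection{An estimate for the stopping time $\tau$}
The next lemma is the heart of the proof. Since $\varphi$ may be unbounded, we
split it into a bounded part and a part of small mass, a device familiar from
local limit theorems.

\begin{lemma}\label{lem:gap}
There exists $s>R$ such that $F(s)<\infty$.
\end{lemma}

\begin{proof}
As $ab<1$, we can choose $s\in(R,b^t)$ with $abs<R$. Next choose
$\varepsilon>0$ with $\varepsilon bs<1$, and then $M$ with
$\PP(\varphi(\xi_1)>M)\le\varepsilon$. Let
$$
\sigma:=\inf\{k\ge1:\ \varphi(\xi_k)\le M\}.
$$
Fix $1\le k\le n$. On $\{\tau=n\}$ we have $S_j\le0<S_n$ for all $j<n$, and in
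particular $S_n\le a^{n-1}\xi_n$. So the event
$\{\tau=n,\ \sigma=k,\ \xi_n\le b^n\}$ implies that
\begin{itemize}
\item[(i)] $\varphi(\xi_j)>M$ for all $1\le j<k$;
\item[(ii)] $S_n>S_j$ for all $k\le j<n$;
\item[(iii)] $\varphi(\xi_k)\le M$ and $0<S_n\le a^{n-1}b^n$.
\end{itemize}
Event (i) depends only on $\xi_1,\ldots,\xi_{k-1}$ and has probability at most
$\varepsilon^{k-1}$. Event (ii) depends only on $\xi_{k+1},\ldots,\xi_n$ and,
by \eqref{dual}, has probability $u_{n-k}$. Given all $\xi_j$ with $j\ne k$,
event (iii) confines $\xi_k$ to the intersection of $\{\varphi\le M\}$ with an
interval of length $a^{n-k}b^n$. Its conditional probability is thus at most
$Ma^{n-k}b^n$. Since $\PP(\sigma>n)\le\varepsilon^n$, we conclude that
$$
f_n\le\PP(\xi_n>b^n)+\varepsilon^n
+Mb^n\sum_{k=1}^n\varepsilon^{k-1}a^{n-k}u_{n-k}.
$$
Multiplying by $s^n$, summing over $n$ and using \eqref{markov}, we get
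$$
F(s)\le\EE(\xi_1^+)^t\sum_{n\ge1}(sb^{-t})^n+\sum_{n\ge1}(\varepsilon s)^n
+\frac{Mbs}{1-\varepsilon bs}\,U(abs).
$$
All three terms are finite by the choice of $s$ and $\varepsilon$.
\end{proof}

\subsection{The dominant pole and the proof of Theorem~\ref{thm:main}}
Let $s$ be as in Lemma~\ref{lem:gap}. Then $F$ is analytic in the disc
$\{|z|<s\}$. By \eqref{g.bound} and \eqref{A1}, so is $G_x$ for every $x\ge0$.

\begin{lemma}\label{lem:root}
The point $R$ is a simple zero of $1-F$ and is its only zero in
$\{|z|\le R\}$. Furthermore, $R>1$.
\end{lemma}

\begin{proof}
Equation \eqref{renewal} with $x=0$ gives $U(z)(1-F(z))=1$ for $|z|<R$. Hence
$F<1$ on $[0,R)$ and $F(R)\le1$. If $F(R)<1$, then $|F|<1$ on a disc of radius
larger than $R$, and $U=1/(1-F)$ extends analytically to that disc. This
contradicts the definition of $R$. So $F(R)=1$.

Note that $f_1=\PP(\xi_1>0)>0$, whence $F'(R)>0$. If $|z|\le R$ and $F(z)=1$,
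then $\sum_nf_n(R^n-\Re(z^n))=0$, and all terms of this sum are nonnegative.
The term $n=1$ gives $\Re z=R$, that is, $z=R$.

By \eqref{markov} and the Borel--Cantelli lemma, almost surely $\xi_k\le b^k$
for all large $k$, and so $\sum_ka^{k-1}\xi_k^+<\infty$. In view of
\eqref{A1}, there are $\delta>0$ and $m\ge1$ such that the independent events
$$
\{\xi_1\le-\delta,\ldots,\xi_m\le-\delta\}\quad\text{and}\quad
\Bigl\{\sum_{k>m}a^{k-1}\xi_k^+\le\delta\Bigr\}
$$
have positive probability. On their intersection $\tau=\infty$. Therefore
$F(1)<1=F(R)$, and $R>1$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
By \eqref{renewal},
$$
\sum_{n\ge0}p_n(x)z^n=\frac{G_x(z)}{1-F(z)},\quad|z|<1.
$$
The zeros of $1-F$ do not accumulate in $\{|z|<s\}$. By Lemma~\ref{lem:root}
there is thus $r\in(R,s)$ such that $R$ is the only zero in $\{|z|\le r\}$.
The residue theorem yields
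$$
p_n(x)=\frac{G_x(R)}{F'(R)}\,R^{-n-1}
+\frac1{2\pi i}\oint_{|z|=r}\frac{G_x(z)}{1-F(z)}\,\frac{dz}{z^{n+1}}.
$$
The last term is at most $r^{-n}G_x(r)\max_{|z|=r}|1-F(z)|^{-1}$ in absolute
value, and $G_x(r)$ is nondecreasing in $x$. Since
$\PP_x(T_0=n)=p_{n-1}(x)-p_n(x)$, we arrive at \eqref{main.1} with
\begin{equation}\label{V}
\lambda_a=\log R,\qquad\gamma=\log\frac rR,\qquad
V(x)=\frac{R-1}{F'(R)}\,G_x(R).
\end{equation}
The function $V$ is positive, because $R>1$ and $G_x(R)\ge g_0(x)=1$.

Finally, put $h(x):=G_x(R)$. Multiply \eqref{step} by $R^{n+1}$ and sum over
$n\ge0$. By monotone convergence,
$$
R\,P_+h(x)=h(x)-1+F(R)=h(x),
$$
which is \eqref{main.2}.
\end{proof}

\begin{remark}
That a single moment suffices does not conflict with
\cite[Proposition 19]{HKW}, where regularly varying tails of any index are
shown to be able to destroy the purely exponential decay. That result concerns
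passage below a sufficiently high level $L$, which amounts to replacing
$\xi_1$ by $\xi_1-(1-a)L$. The order $t$ required in \eqref{A2} then tends to
infinity with $L$.
\hfill$\diamond$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Innovations without a density}\label{s:general}

The case of discrete innovations is posed as a problem in
\cite[Section 7]{HKW}. Vysotsky and Wachtel \cite{VW} have solved it for
innovations with values $\pm1$ and $a\le2/3$. The method above settles it for
innovations satisfying \eqref{A1} and \eqref{A2}.

\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:main} hold under \eqref{A1} and \eqref{A2}
alone.
\end{theorem}

\begin{proof}
The density was used only in the proof of Lemma~\ref{lem:gap}, so it suffices
to prove that lemma again. The sequence $W_n:=-a^{-n}S_n$ is a Markov chain,
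$$
W_0=0,\qquad W_n=(W_{n-1}-\xi_n)/a,
$$
and $\tau$ is the first time at which it is negative. Choose $c>0$ so large
that
$$
\theta:=b^{-t}+\frac{\EE(\xi_1^+)^t}{((1-ab)c)^t}<\frac1R,
$$
and then $\beta\in(0,1)$ with $\theta^\beta<1/R$. Let
$N_n:=\#\{0\le j<n:\ W_j>c\}$ and write $f_n=f_n'+f_n''$, where
$$
f_n':=\PP(\tau=n,\ N_n\ge\beta n),\qquad f_n'':=\PP(\tau=n,\ N_n<\beta n).
$$
We show that both $\sum f_n'z^n$ and $\sum f_n''z^n$ have radius of
convergence larger than $R$.

For $f_n'$ we use a standard Lyapunov argument. Let $w(y):=1$ for $y\le c$ and
$w(y):=(c/y)^t$ for $y>c$. If $\xi_1\le(1-ab)y$ then $(y-\xi_1)/a\ge by$.
Hence, by the Markov inequality,
$$
\EE\,w\bigl((y-\xi_1)/a\bigr)\le w(by)+\PP\bigl(\xi_1>(1-ab)y\bigr)
\le\theta w(y),\quad y>c.
$$
For $y\le c$ the left hand side is at most $1=w(y)$. Thus
$\theta^{-N_n}w(W_n)$ is a nonnegative supermartingale starting at $1$. Since
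$w(W_n)=1$ on $\{\tau=n\}$, we get $f_n'\le\theta^{\beta n}$, as required.

For $f_n''$ we compare $W$ with a chain which pauses instead of becoming
negative. Let $Y_0:=0$. If $\xi_n>Y_{n-1}$, call $n$ a \emph{pause} and set
$Y_n:=Y_{n-1}$. Otherwise set $Y_n:=(Y_{n-1}-\xi_n)/a$. In both cases
$Y_n\ge0$ and $\xi_n\ge Y_{n-1}-aY_n$. If $n$ is a pause then, for
$0\le j<n$,
$$
S_n-S_j>\sum_{i=j+1}^{n-1}\bigl(a^{i-1}Y_{i-1}-a^iY_i\bigr)+a^{n-1}Y_{n-1}
=a^jY_j\ge0.
$$
By \eqref{dual}, therefore, $\PP(n\text{ is a pause})\le u_n$.

At a point $y$ the chain $Y$ pauses with probability
$\kappa(y):=\PP(\xi_1>y)$. Its other steps follow the kernel of $W$ killed at
$\tau$. Suppose that the first $n-1$ steps contain exactly $\ell-1$ steps of
the latter kind, and let $m_j$ count the pauses before time $n$ which are
preceded by exactly $j$ of them. The Markov property gives
$$
\PP(n\text{ is a pause})=\sum_{\ell=1}^n\ \sum_{m_0+\ldots+m_{\ell-1}=n-\ell}
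\EE\Bigl[\,\prod_{j=0}^{\ell-1}\kappa(W_j)^{m_j};\ \tau=\ell\Bigr],
$$
where the pause at time $n$ corresponds to the killing of $W$. Multiply by
$v^n$ with $0<v<R$ and sum over $n$. Since $\kappa(W_j)\ge\kappa(c)$ whenever
$W_j\le c$, we obtain
\begin{align*}
\infty>U(v)&\ge\sum_{\ell\ge1}v^\ell\,
\EE\Bigl[\,\prod_{j=0}^{\ell-1}\sum_{m\ge0}\bigl(v\kappa(W_j)\bigr)^m;\
\tau=\ell\Bigr]\\
&\ge\sum_{\ell\ge1}\Bigl(v\bigl(1+v\kappa(c)\bigr)^{1-\beta}\Bigr)^\ell f_\ell''.
\end{align*}
By \eqref{A1}, $\kappa(c)>0$. So $v(1+v\kappa(c))^{1-\beta}>R$ for $v$
sufficiently close to $R$, and the proof is finished.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{s:dis}

Like the proof in \cite[Section 5]{HKW}, ours continues a generating function
beyond its disc of convergence. The difference lies in the renewal times. In
\cite{HKW} the path of $(X_n)$ is cut at its returns to an interval. The
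position at these times is random, and this leads to an equation for
operators. At a ladder epoch of $(S_n)$ the future increments are a rescaled
copy of the original ones, and rescaling does not affect ladder epochs. The
equation is therefore scalar, with the following consequences.
\begin{itemize}
\item The meromorphic continuation is a quotient of two power series.
Lemma~\ref{lem:gap} takes the place of the exit time estimates, the
compactness proof and the Fredholm alternative.
\item Simplicity and uniqueness of the dominant pole follow from $f_1>0$, with
no theorem of Perron--Frobenius type.
\item The function $V$ is given by the series in \eqref{V}, and its
harmonicity is the sum of the identities \eqref{step}.
\item The existence and positivity of $\lambda_a$ come out of the proof and
need not be established beforehand.
\end{itemize}
For innovations with values $\pm1$, counterparts of the equation $F(R)=1$ and
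of the series for $V$ appear in \cite[Theorem 1]{VW}, where they are obtained
by a spectral argument.

The method relies on the order and the linear structure of the real line and
on $a>0$. The operator methods apply to many other chains, and they also yield
the convergence of conditional distributions, which we have not considered.
Innovations which are bounded from above are excluded by \eqref{A1}. In
particular, Theorem~\ref{thm:general} does not cover the case $a>2/3$ left
open in \cite{VW}.

\end{document}
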